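\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=3.0cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Sal}{\mathrm{Sal}^{sq}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\title[Quartic Salem numbers in a single orbifold]
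{A short proof that one arithmetic hyperbolic orbifold realizes all
square-rootable Salem numbers of degree at most 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'oria and Murillo found an arithmetic hyperbolic $6$-orbifold with a closed
geodesic of length $\log\lambda$ for every square-rootable Salem number
$\lambda$ of degree at most $4$. We deduce their theorem from Lagrange's four
square theorem and one explicit eigenvector, without Clifford algebras, spin
groups or auxiliary number fields. We also give a single short argument for
their non-existence theorem in dimensions $3$ and $4$. An appendix shows that
the non-existence they assert in dimension $5$ is false: among arithmetic
orbifolds of the first type, the least possible dimension is $5$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Salem number} we mean a real algebraic integer $\lambda>1$ that is
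conjugate to $\lambda^{-1}$ and whose remaining conjugates, if any, have
modulus $1$. A group $\Gamma<\Isom(\HH^n)$, or the orbifold
$\Gamma\backslash\HH^n$, \emph{realizes} $\lambda$ if $\log\lambda$ is the
translation length of a loxodromic element of $\Gamma$. A commensurability
class realizes $\lambda$ if one of its members does.

Emery, Ratcliffe and Tschantz \cite{ERT19} showed that the numbers realized by
classical arithmetic lattices of the first type are exactly the Salem numbers.
They also singled out the \emph{square-rootable} ones
(Definition~\ref{def:sq}). We write $\Sal_2$ for the set of Salem numbers of
degree $4$ that are square-rootable over $\Q$. Chu and Murillo \cite{CM25},
building on work of Bayer-Fluckiger \cite{BF15}, described by local conditions
the Salem numbers that have a power realized in a given commensurability class.
In these results the lattice may vary with $\lambda$, and D\'oria and Murillo
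\cite{DM25} asked whether it has to.

\begin{question}
Given $m$, can one classical arithmetic lattice of the first type, defined over
$\Q$, realize every Salem number of degree at most $2m$?
\end{question}

Their main theorem is the following partial answer for $m=2$.

\begin{maintheorem}[{\cite[Theorem A]{DM25}}]\label{thm:A}
Some non-cocompact arithmetic lattice $\Gamma<\Isom(\HH^6)$ realizes every
Salem number of degree $2$ and every element of $\Sal_2$. Moreover,
$\Gamma\backslash\HH^6$ has a closed geodesic of length $2\log\lambda$ for every
Salem number $\lambda$ of degree $4$.
\end{maintheorem}

The only earlier proof we know is that of \cite{DM25}. It attaches an imaginary
quadratic integer to $\lambda$, embeds it in an order of a $16$-dimensional
Clifford algebra, and forms a Vahlen matrix. The translation length is computed
from the classification of such matrices up to conjugacy, and the group is
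carried to an orthogonal group through the spin group.

Our proof works directly with the form $xy-|z|^2$ and uses only the values
$F(1)$ and $F(-1)$ of a quartic polynomial $F$ vanishing at $\lambda$. From
these we write down an element of $\Gamma$ together with an eigenvector for
$\lambda$. The argument consists of Lemmas~\ref{lem:F} and~\ref{lem:eigen} and
one further paragraph, and it treats degrees $2$ and $4$ together. Three ideas
are kept from \cite{DM25}: composing a translation with an inversion, using
Lagrange's theorem, and allowing half-integral coordinates. Lagrange's theorem
had been used before by Agol, Long and Reid \cite{ALR01} to place Bianchi
groups, up to finite index, in a lattice of $\Isom(\HH^6)$. The simplification
is the eigenvector computation, which replaces all the other steps listed
above. It also answers the Question for $m=2$ in full
(Remark~\ref{rem:all}).

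The second result of \cite{DM25} concerns smaller dimensions.

\begin{maintheorem}[{cf.\ \cite[Theorem B]{DM25}}]\label{thm:B}
For $2\le n\le4$, every commensurability class of arithmetic lattices of the
first type in $\Isom(\HH^n)$ fails to realize some element of $\Sal_2$.
\end{maintheorem}

In \cite{DM25} the case $n=3$ rests on the equidistribution of holonomies, and
the case $n=4$ on splitting fields of Clifford algebras. We treat both at once
by choosing $\lambda$ whose minimal polynomial splits over a suitable $\Q_p$.
This forces a totally isotropic plane over $\Q_p$, an obstruction that goes
back to Milnor \cite{Mil69} and is used in \cite{BF15,CM25}.

Theorem B of \cite{DM25} is also stated for $n=5$, and it is concluded there
that the dimension $6$ in Theorem~\ref{thm:A} is minimal. We do not prove these
two assertions, because they are false. The appendix establishes the following
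result and locates the gap in \cite{DM25}. It is not needed for
Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{maintheorem}\label{thm:C}
Some non-cocompact classical arithmetic lattice of the first type in
$\Isom^+(\HH^5)$ realizes every Salem number of degree $2$ and every element of
$\Sal_2$.
\end{maintheorem}

\section{Preliminaries}

\subsection{Hyperbolic space}\label{sec:hyp}
Write the vectors of $\R^{n+1}$ as $(x,y,z)$, with $x,y\in\R$ and $z$ in the
Euclidean space $\R^{n-1}$. The form
\[q(x,y,z)=xy-|z|^2\]
has signature $(1,n)$, and we take $\HH^n=\{q=1,\ x>0,\ y>0\}$. Then
$\Isom(\HH^n)$ consists of the linear maps preserving $q$ and this sheet, and
$\Isom^+(\HH^n)$ of those of determinant $1$. The eigenvalues of an elliptic or
parabolic isometry have modulus $1$. A loxodromic isometry of translation
length $\ell$ has exactly two eigenvalues off the unit circle, namely
$e^{\pm\ell}$ (see \cite{Gre62}). So a group realizes $\lambda>1$ exactly when
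one of its elements has the eigenvalue $\lambda$.

For $w\in\R^{n-1}$ and an orthogonal map $\rho$ of $\R^{n-1}$, put
\[E_w(x,y,z)=\bigl(x,\ y+2z\cdot w+x|w|^2,\ z+xw\bigr),\qquad
  S_\rho(x,y,z)=(y,x,\rho z).\]
Both maps preserve $q$ and $\HH^n$. The first is the classical Eichler
transformation \cite{Eic52}. We have $E_w^{-1}=E_{-w}$, $\det E_w=1$ and
$\det S_\rho=-\det\rho$.

\subsection{Arithmetic lattices and square-rootable Salem numbers}
\label{sec:arith}
A quadratic form $f$ over a totally real number field $K\subset\R$ is
\emph{admissible} if it has signature $(1,n)$ and $f^\tau$ is definite for each
embedding $\tau\ne\mathrm{id}$ of $K$. The automorphisms of $f$ over $\OO_K$
that preserve each sheet of $\{f=1\}$ form a lattice in $\Isom(\HH^n)$, which
is non-cocompact if $f$ is isotropic over $K$ \cite{BHC62}. The groups
commensurable with it, up to conjugacy, are the \emph{arithmetic lattices of
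the first type} defined over $K$. Those contained in $\mathrm{SO}_f(K)$ are
called \emph{classical}.

Let $M\subset\R^{n-1}$ be a $\Z$-lattice of full rank with $|z|^2\in\Z$ for all
$z\in M$, and let
\[\Gamma_M=\{T\in\Isom^+(\HH^n):T(\Z^2\oplus M)=\Z^2\oplus M\}.\]
In a basis of $\Z^2\oplus M$ the form $q$ is integral and isotropic. Hence
$\Gamma_M$ is a non-cocompact classical arithmetic lattice of the first type,
defined over $\Q$. Since $2z\cdot w\in\Z$ for $z,w\in M$, we have
\begin{equation}\label{eq:member}
S_\rho E_w\in\Gamma_M\qquad\text{if }\ w\in M,\quad \rho M=M,\quad
\det\rho=-1.
\end{equation}

The minimal polynomial of a Salem number $\lambda$ is palindromic, and we
denote it by $F_\lambda$.

\begin{definition}[\cite{ERT19}]\label{def:sq}
The Salem number $\lambda$ is \emph{square-rootable over $\Q$} if
$F_\lambda(X^2)=g(X)g(-X)$, where $g$ is monic and palindromic, with
coefficients in $\Q$ in even degrees and in $\sqrt\alpha\,\Q$ in odd degrees,
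for some rational $\alpha>0$.
\end{definition}

\section{Salem numbers of degree at most 4}

\subsection{The values at $1$ and $-1$}
A Salem number of degree $4$ lies in $\Sal_2$ exactly when $F_\lambda(-1)$ is a
square \cite[Lemma 8.2]{ERT19}. We reprove the parts of this criterion that we
use.

\begin{lemma}\label{lem:F}
Let $\lambda$ be a Salem number of degree $2$, an element of $\Sal_2$, or the
square of a Salem number of degree $4$. Then $\lambda$ is a root of a
polynomial
\[F=X^4+aX^3+bX^2+aX+1\in\Z[X]\]
such that $F(1)<0$ and $F(-1)$ is the square of an integer.
\end{lemma}

\begin{proof}
For a Salem number $\mu$, the only real roots of $F_\mu$ are the simple roots
$\mu^{\pm1}$, so $F_\mu(1)<0<F_\mu(-1)$. If $\lambda$ has degree $2$, take
$F=(X+1)^2F_\lambda$.

If $\lambda\in\Sal_2$, take $F=F_\lambda$. If $\lambda=\mu^2$, define $F$ by
$F(X^2)=F_\mu(X)F_\mu(-X)$. In both cases $F(1)<0$, and $F(X^2)=g(X)g(-X)$ for
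some $g=X^4+cX^3+lX^2+cX+1$ with $l\in\Q$. So the integer
$F(-1)=g(i)g(-i)=(2-l)^2$ is a square.
\end{proof}

\subsection{A family of square-rootable Salem numbers}
This subsection is used only for Theorem~\ref{thm:B}. Put
\[F_{s,t}=(X+1)^4-sX(X+1)^2+t^2X^2.\]

\begin{lemma}\label{lem:family}
For integers $t\ge1$ and $s\ge t^2+4$, we have $F_{s,t}=F_\lambda$ for some
$\lambda\in\Sal_2$ with $\Q(\lambda+\lambda^{-1})=\Q(\sqrt{s^2-4t^2})$.
\end{lemma}

\begin{proof}
The polynomial $Y^2-sY+t^2$ is positive at $0$ and negative at $1$. Its roots
therefore satisfy $0<Y_2<1$ and $Y_1=s-Y_2>4$. Being algebraic integers, they
are irrational and hence conjugate. Now
\[F_{s,t}=\bigl((X+1)^2-Y_1X\bigr)\bigl((X+1)^2-Y_2X\bigr).\]
The first factor has roots $\lambda^{\pm1}$ with $\lambda>1$ and
$\lambda+\lambda^{-1}=Y_1-2$. The second has two non-real roots of modulus $1$.
Thus $\lambda$ has a non-real conjugate, so it lies outside the real quadratic
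field $\Q(Y_1)$ and is a Salem number of degree $4$. Definition~\ref{def:sq}
holds with $g=(X^2+1)^2+\sqrt{s+2t}\,X(X^2+1)+tX^2$.
\end{proof}

\begin{lemma}\label{lem:split}
For every prime $p$ there is $\lambda\in\Sal_2$ such that $F_\lambda$ has four
roots in $\Q_p$.
\end{lemma}

\begin{proof}
Let $c=p+1$, $u=c+c^{-1}$ and $v=c^2+c^{-2}$. At the point
$(s,t)=(u^2+v^2,uv)$ of $\Z_p^2$, the polynomial
$F_{s,t}=((X+1)^2-u^2X)((X+1)^2-v^2X)$ has the four simple roots
$c^{\pm2},c^{\pm4}$. By Hensel's lemma, $F_{s,t}$ has four roots in $\Q_p$ for
all $(s,t)$ in a neighbourhood of this point. The neighbourhood contains a pair
of integers with $t\ge1$ and $s\ge t^2+4$, to which we apply
Lemma~\ref{lem:family}.
\end{proof}

\section{Proof of Theorem A}

\begin{lemma}\label{lem:eigen}
Let $\lambda>1$ be a root of $F=X^4+aX^3+bX^2+aX+1$. Suppose that an orthogonal
map $\rho$ and vectors $u,v$ of $\R^{n-1}$ satisfy
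\[\rho u=u,\qquad \rho v=-v,\qquad 4|u|^2=-F(1),\qquad 4|v|^2=F(-1).\]
Then $\lambda$ is an eigenvalue of $S_\rho E_w$, where $w=u+v$.
\end{lemma}

\begin{proof}
A monic palindromic quartic is determined by its values at $\pm1$, so
\[F=(X^2-1)^2-|u|^2X(X+1)^2-|v|^2X(X-1)^2.\]
Put
\[z=\frac{u}{\lambda-1}-\frac{v}{\lambda+1}.\]
Then $z+w=\frac{\lambda u}{\lambda-1}+\frac{\lambda v}{\lambda+1}$, so
$\rho(z+w)=\lambda z$. Since $u\cdot v=\rho u\cdot\rho v=-u\cdot v$ vanishes,
\[2z\cdot w+|w|^2
=\frac{\lambda+1}{\lambda-1}\,|u|^2+\frac{\lambda-1}{\lambda+1}\,|v|^2
=\lambda-\lambda^{-1},\]
where the last equality is $F(\lambda)=0$ divided by $\lambda(\lambda^2-1)$.
Therefore
\[S_\rho E_w(1,\lambda^{-1},z)=S_\rho(1,\lambda,z+w)=(\lambda,1,\lambda z)
=\lambda\,(1,\lambda^{-1},z).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $H=\Z^4\cup(\Z+\frac12)^4$ be the Hurwitz lattice and let
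$M=H\oplus\Z\subset\R^5$. Then $|z|^2$ is an integer on $M$, and changing the
sign of any coordinate preserves $M$. We take
$\Gamma=\Gamma_M<\Isom^+(\HH^6)$, which is a non-cocompact arithmetic lattice
by Section~\ref{sec:arith}.

Let $\lambda$ and $F$ be as in Lemma~\ref{lem:F}. By that lemma and Lagrange's
four square theorem, there are integers $t,p_1,\dots,p_4$ with
\[F(-1)=t^2,\qquad -F(1)=p_1^2+p_2^2+p_3^2+p_4^2.\]
The five squares add up to $F(-1)-F(1)=-4a$, so either none or four of the five
integers are odd. List them with the odd ones first and divide by $2$. This
gives a vector $w\in M$. Let $\rho$ change the sign of the coordinate where
$t/2$ was placed, let $v$ be the component of $w$ along that coordinate, and
let $u=w-v$. Then $S_\rho E_w$ lies in $\Gamma$ by \eqref{eq:member}, and it
has the eigenvalue $\lambda$ by Lemma~\ref{lem:eigen}. So $\Gamma$ realizes
$\lambda$, and the three cases of Lemma~\ref{lem:F} give the three assertions
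of the theorem.
\end{proof}

The substitution $x=x_0+x_1$, $y=x_0-x_1$ shows that $\Gamma$, like the lattice
of \cite{DM25}, is commensurable with the integral orthogonal group of
$x_0^2-x_1^2-\dots-x_6^2$.

\begin{remark}\label{rem:all}
For $M=H\oplus H\oplus\Z$, the lattice $\Gamma_M<\Isom^+(\HH^{10})$ realizes
\emph{every} Salem number $\lambda$ of degree at most $4$. Indeed, let $F$ be
whichever of $F_\lambda$ and $(X+1)^2F_\lambda$ has degree $4$, and write both
$F(-1)$ and $-F(1)$ as sums of four squares. Among the eight integers, $0$, $4$
or $8$ are odd. List the odd ones first, append a $0$, and divide by $2$ to get
$w\in M$. Let $\rho$ change the signs of the last coordinate and of the four
that come from $F(-1)$, and conclude as above.
\end{remark}

\section{Proof of Theorem B}

We use two classical facts \cite[Chapters III and IV]{Ser73}. An indefinite
rational quadratic form of rank at least $5$ is isotropic (Meyer). A
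non-degenerate rational ternary form is anisotropic at an even number of places
(Hilbert reciprocity).

\begin{lemma}\label{lem:prime}
If $f$ is a rational form of signature $(1,4)$, there is a prime $p$ such that
$f$ has no totally isotropic plane over $\Q_p$.
\end{lemma}

\begin{proof}
By Meyer's theorem we may write $f=xy-h(z)$, with $h$ a positive definite
rational ternary form. As $h$ is anisotropic over $\R$, it is anisotropic over
some $\Q_p$. A totally isotropic plane over $\Q_p$ would contain a non-zero
vector with $x=0$ and one with $y=0$. Both would have $z=0$, so the plane would
be $\{z=0\}$, on which $f$ does not vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that the class defined by an admissible form $f$ over $K$, of rank at
most $5$, realizes all of $\Sal_2$. By commensurability, for each
$\lambda\in\Sal_2$ there are $j\ge1$ and $T\in\mathrm{O}_f(K)$ such that
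$\lambda^j$ is an eigenvalue of $T$.

Let $\tau$ be an automorphism of $\overline\Q$ fixing $\lambda+\lambda^{-1}$.
The isometry $T^\tau$ of $f^\tau$ has the eigenvalue $\lambda^{j}$ or
$\lambda^{-j}$, so $f^\tau$ is not definite and $\tau$ is the identity on $K$.
Thus $K\subset\Q(\lambda+\lambda^{-1})$. Taking $t=1$ and $s=5,6$ in
Lemma~\ref{lem:family} gives $K\subset\Q(\sqrt{21})\cap\Q(\sqrt2)=\Q$.

After adding variables on which $T$ acts trivially, we may assume that $f$ has
signature $(1,4)$. Choose $p$ by Lemma~\ref{lem:prime} and then $\lambda$ by
Lemma~\ref{lem:split}, and let $\alpha^{\pm1},\beta^{\pm1}\in\Q_p$ be the roots
of $F_\lambda$. Their $j$-th powers are eigenvalues of $T$, because $F_\lambda$
divides the rational polynomial $\det(X^jI-T)$. These four powers are distinct.
Indeed, this can be checked on the complex roots
$\lambda^{\pm1},e^{\pm i\theta}$, and the conjugate $e^{i\theta}$ of $\lambda$
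is not a root of unity.

Let $e_1,e_2\in\Q_p^5$ be eigenvectors of $T$ for $\alpha^j$ and $\beta^j$, and
let $B$ be the bilinear form of $f$. As $T$ preserves $B$, the numbers
$B(e_1,e_1)$, $B(e_1,e_2)$, $B(e_2,e_2)$ are unchanged on multiplication by
$\alpha^{2j}$, $\alpha^j\beta^j$, $\beta^{2j}$ respectively. None of these
factors is $1$. So $e_1$ and $e_2$ span a totally isotropic plane, contrary to
the choice of $p$.
\end{proof}

\appendix

\section{Dimension 5}

Write $[z_1,z_2,z_3,z_4]$ for the vector
$(z_1/\sqrt2,\,z_2/\sqrt2,\,z_3/\sqrt2,\,z_4)$ of $\R^4$, and let
\[N=\{[z_1,z_2,z_3,z_4]: z_i\in\Z,\ z_1+z_2+z_3\text{ even}\}.\]
The squared length $\frac12(z_1^2+z_2^2+z_3^2)+z_4^2$ is an integer on $N$. We
show that $\Gamma_N$ satisfies Theorem~\ref{thm:C}. We use the following
standard results, in which $k$ is an imaginary quadratic field of discriminant
$d_k$ and $L$ is a quadratic extension of $k$.

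\begin{enumerate}
\item[(a)] A positive integer is a sum of three squares unless it has the form
$4^i(8j+7)$ \cite[Chapter IV, Appendix]{Ser73}.
\item[(b)] A positive definite integral binary form of discriminant $d_k$ is
equivalent to the form $\zeta\bar\zeta/\mathrm N(\fa)$ on some ideal $\fa$ of
$\OO_k$ \cite[Theorem 7.7]{Cox13}.
\item[(c)] Every field between $k$ and its Hilbert class field is normal over
$\Q$, since complex conjugation acts by inversion on the Galois group over $k$
\cite[Lemma 9.3]{Cox13}. If $L$ is not such a field, the norm from the class
group of $L$ to that of $k$ is onto \cite[Theorem 10.1]{Was97}.
\item[(d)] A projective $\OO_k$-module $\fA$ of rank $2$ is isomorphic to
$\OO_k\oplus\bigwedge^2\fA$ (Steinitz). If $\fA$ is a non-zero ideal of
$\OO_L$, then $\bigwedge^2\fA=\mathrm N_{L/k}(\fA)\bigwedge^2\OO_L$, as one
sees by localizing.
\item[(e)] A semilocal Dedekind domain $R$ is a principal ideal domain, and
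$\SL_2(R)$ is generated by elementary matrices.
\end{enumerate}

\begin{lemma}\label{lem:planes}
For every imaginary quadratic field $k$, there is a subgroup $P\subset N$ of
rank $2$ on which the squared length is a binary form of discriminant $d_k$.
\end{lemma}

\begin{proof}
Let $k=\Q(\sqrt{-d})$ with $d$ square-free. If $d\not\equiv7\pmod 8$, then by
(a) we have $d=r\cdot r$ with $r\in\Z^3$, necessarily primitive. So
$r^\perp\cap\Z^3$ has Gram determinant $d$. Its vectors $z$ with even
coordinate sum form a subgroup of index $e\le2$, and the corresponding vectors
$[z,0]$ form a subgroup $P\subset N$ of discriminant $-e^2d$. If
$d\equiv3\pmod8$, all coordinates of $r$ are odd, so $e=1$. If
$d\equiv1,2\pmod4$, then $-d$ is not the discriminant of an integral form, so
$e=2$. In both cases $-e^2d=d_k$.

If $d\equiv7\pmod8$, then $2d$ is a sum of three squares. Reduction modulo $8$
shows that $2d=\alpha^2+\beta^2+4b^2$ with $\alpha,\beta,b$ odd, and we choose
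signs so that $\alpha\equiv\beta\pmod4$. Then $s=(\alpha+\beta)/2$ is odd,
$c=(\alpha-\beta)/4$ is an integer, and $d=s^2+2b^2+4c^2$. The vectors
$[1,1,0,0]$ and $[\frac{1+s}2,\frac{1-s}2,b,c]$ lie in $N$, and they span the
form $X^2+XY+\frac{1+d}4Y^2$ of discriminant $-d$.
\end{proof}

The number $\eta$ and the field $L$ in the next proof are those of
\cite[Section 3]{DM25}. The use of Steinitz classes to embed an order in a
matrix ring goes back to Chevalley \cite{Che36}.

\begin{lemma}\label{lem:matrix}
Let $\lambda\in\Sal_2$, let $k=\Q(\sqrt{F_\lambda(1)})$, and let $\fa$ be a
non-zero ideal of $\OO_k$. Some $g\in\SL_2(k)$ maps the module of column
vectors $\OO_k\oplus\fa$ into itself and has an eigenvalue $\eta$ with
$\eta\bar\eta=\lambda$.
\end{lemma}

\begin{proof}
Let $e^{\pm i\theta}$ be the non-real conjugates of $\lambda$. Consider the
algebraic integer $\eta=\lambda^{1/2}e^{i\theta/2}$, and put
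$\sigma=\eta+\eta^{-1}$. Then
\[(\sigma\pm\bar\sigma)^2=(\lambda+\lambda^{-1}\pm2)(2\cos\theta\pm2)
=F_\lambda(\mp1).\]
As $F_\lambda(-1)$ is a square, $\sigma\in k$, and $L=k(\eta)$ has degree at
most $4$. If $L$ were normal over $\Q$, it would contain
$\eta\bar\eta=\lambda$ and so equal the real field $\Q(\lambda)$, which is
absurd. Hence $[L:k]=2$, and by (c) the norm on class groups is onto. By (d),
some ideal $\fA$ of $\OO_L$ is isomorphic to $\OO_k\oplus\fa$. Multiplication
by $\eta$ on $\fA$ has characteristic polynomial $X^2-\sigma X+1$, and we take
$g$ to be its matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
First let $\lambda$ have degree $2$, with $F_\lambda=X^2-rX+1$. By (a), an even
positive integer that is not a sum of three squares is $0$ or $12$ modulo $16$.
The numbers $2(r-2)$ and $2(r+2)$ differ by $8$, so one of them is a sum of
three squares. Thus some $w=[z_1,z_2,z_3,0]\in N$ has $|w|^2=r\mp2$. Let
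$\rho_0$ change the sign of the last coordinate. Both $\rho_0$ and $-\rho_0$
preserve $N$ and have determinant $-1$. If $|w|^2=r-2$, apply
Lemma~\ref{lem:eigen} to $F=(X+1)^2F_\lambda$ and $(\rho,u,v)=(\rho_0,w,0)$. If
$|w|^2=r+2$, apply it to $F=(X-1)^2F_\lambda$ and $(\rho,u,v)=(-\rho_0,0,w)$.
By \eqref{eq:member}, $\Gamma_N$ realizes $\lambda$.

Now let $\lambda\in\Sal_2$ and $k=\Q(\sqrt{F_\lambda(1)})$, and take $P$ from
Lemma~\ref{lem:planes}. By (b) we may identify $P$ with an ideal $\fa$, and its
real span with $\C$, so that the squared length of $\zeta$ is
$\zeta\bar\zeta/m$, where $m=\mathrm N(\fa)$. Then
$\R^6=(\R^2\oplus\C)\oplus P^\perp$, with $P^\perp$ taken in $\R^4$. Represent
$(x,y,\zeta)\in\R^2\oplus\C$ by the Hermitian matrix
\[A=\begin{pmatrix}x&\bar\zeta\\ \zeta&my\end{pmatrix},\qquad
\det A=m\,q(x,y,\zeta).\]
Let $g\in\SL_2(\C)$ act by $A\mapsto gAg^*$, and trivially on $P^\perp$. Since
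$\SL_2(\C)$ is connected, this defines a homomorphism
$\Phi\colon\SL_2(\C)\to\Isom^+(\HH^5)$. Multiplying out gives, for $c\in\C$,
\begin{equation}\label{eq:elem}
\Phi\begin{pmatrix}1&0\\c&1\end{pmatrix}=E_c,\qquad
\Phi\begin{pmatrix}1&\bar c/m\\0&1\end{pmatrix}
=S_{\mathrm{id}}E_cS_{\mathrm{id}}.
\end{equation}

Take $g$ and $\eta$ from Lemma~\ref{lem:matrix}. If $g\xi=\eta\xi$ with
$\xi\neq0$, then $\xi\xi^*$ is an eigenvector of $\Phi(g)$ with eigenvalue
$\eta\bar\eta=\lambda$. It remains to see that $\Phi(g)$ preserves
$\Lambda=\Z^2\oplus N$.

Let $p$ be a prime, let $\Z_{(p)}$ be the localization of $\Z$ at $p$, and let
$R=\Z_{(p)}\OO_k$. By (e), $\fa R=c_0R$ for some $c_0$, and then
$D^{-1}gD\in\SL_2(R)$ for $D=\mathrm{diag}(1,c_0)$. By (e) again, and because
$\fa^{-1}=\bar\fa/m$, the matrix $g$ is a product of matrices as in
\eqref{eq:elem} with $c\in\fa R=\Z_{(p)}P$. For such $c$, both isometries in
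\eqref{eq:elem} preserve $\Z_{(p)}\Lambda$. Hence $\Phi(g)$ preserves
$\bigcap_p\Z_{(p)}\Lambda=\Lambda$.
\end{proof}

\begin{remark}
The failure of \cite[Theorem B]{DM25} for $n=5$ can also be checked without
(b)--(e). Let $\lambda$ be any Salem number of degree $4$, put $F=F_\lambda$,
and apply Lemma~\ref{lem:planes} to $k=\Q(\sqrt{F(1)F(-1)})$. The plane $\Q P$
has determinant $-F(1)F(-1)$ modulo squares. So it has an orthogonal basis
$u,v$ with $4|u|^2=-cF(1)$ and $4|v|^2=cF(-1)$ for some rational $c>0$. Divide
the inner product of $\R^4$ by $c$, which replaces $q$ by a rationally similar
form, and let $\rho$ be the reflection in $v^\perp$. By Lemma~\ref{lem:eigen},
the rational isometry $T=S_\rho E_{u+v}$ has the eigenvalue $\lambda$. It fixes
$P^\perp$ pointwise, so its characteristic polynomial is $(X-1)^2F$. Hence $T$
preserves the $\Z$-lattice $\sum_{j=0}^5T^j\Lambda$, whose stabilizer is
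commensurable with $\Gamma_N$. This conclusion can also be drawn from the local
criteria of \cite{BF15,CM25}.
\end{remark}

\begin{remark}
The gap in \cite{DM25} lies in the proof of its Proposition 5.7, where a fixed
vector $x_1$ of the isometry is normalized so that $q(x_1)=-1$. Over $\Q$ this
may require multiplying $q$ by a scalar $a$ that depends on $\lambda$. In rank
$6$, doing so multiplies the Witt invariant by the class of the quaternion
algebra $(a,\delta)$, where $\delta=-\det q$. The algebra obtained there may
thus vary with $\lambda$, whereas the final contradiction needs one algebra for
all $\lambda$.
\end{remark}

\end{document}
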